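\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pit}{\pi_{1}^{\mathrm{t}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{weakhom}{Weak Hom-version Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational coverings and the weak Hom-version conjecture]{Rational cyclic coverings and the weak Hom-version conjecture in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

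\begin{abstract}
Hu, Yang and Zong proved that if the tame fundamental group of an $n$-punctured projective line over $\Fb$ admits an open homomorphism to that of another $n$-punctured projective line in characteristic $p$, then the two curves define the same point of the moduli space over $\F_p$. We give a short self-contained proof. It uses neither theta divisors nor limits of $p$-averages, and it does not reconstruct inertia subgroups. The marked points are recovered from the cyclic coverings of genus $0$, which are recognized by the Riemann--Roch theorem and one explicit character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tame fundamental groups and moduli spaces of curves}

\subsubsection{}
Let $(X,D)$ be a smooth pointed stable curve of type $(g,n)$ over an algebraically closed field $k$. In characteristic $0$, the fundamental group of $X\setminus D$ depends only on $(g,n)$. In characteristic $p>0$ it varies with the curve. A.~Tamagawa showed that, for $g=0$ and $k=\Fb$, the scheme $X\setminus D$ is determined by its \'etale fundamental group (\cite{T1}), and even by its tame fundamental group $\pit(X\setminus D)$ (\cite[Theorem 0.2]{T2}).

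\subsubsection{}
Let $M_{g,n,\F_p}$ be the coarse moduli space over $\F_p$ of smooth curves of genus $g$ with $n$ unordered marked points. For a point $q$ of this space, write $V_q$ for its closure, $U_q$ for the corresponding punctured curve over an algebraic closure of the residue field, and $\pit(q)$ for $\pit(U_q)$. Z.~Hu, Y.~Yang and R.~Zong proposed in \cite{HYZ} that homomorphisms between these groups detect the topology of the moduli space.

\begin{weakhom}
For $q_1,q_2\in M_{g,n,\F_p}$, an open continuous homomorphism $\pit(q_1)\to\pit(q_2)$ exists if and only if $V_{q_1}\supseteq V_{q_2}$.
\end{weakhom}

\subsection{Main results}

\subsubsection{}
We give a new proof of their main theorem (\cite[Theorems 1.1 and 4.4 (2)]{HYZ}), which contains Tamagawa's theorem.\footnote{Numbers refer to the arXiv version of January 2023. Theorem 1.2 there is printed with $M_{g,n,\F_p}$, but the result it summarizes, Theorem 4.4, is stated and proved for $g=0$.}

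\begin{theorem}\label{main}
The Weak Hom-version Conjecture is true for every closed point $q_1\in M_{0,n,\F_p}$ and every point $q_2\in M_{0,n,\F_p}$. More precisely, for such points the following are equivalent:
\begin{itemize}
\item[(a)] there is an open continuous homomorphism $\pit(q_1)\to\pit(q_2)$;
\item[(b)] $q_1=q_2$;
\item[(c)] $U_{q_1}\cong U_{q_2}$ as schemes.
\end{itemize}
Moreover, every homomorphism as in {\rm(a)} is an isomorphism.
\end{theorem}

The same argument gives the extension to certain non-closed points obtained in \cite[Theorem 4.6 (4)]{HYZ} (Theorem \ref{second}), the pro-solvable version (Remark \ref{sol}), and a group-theoretical test for being defined over $\Fb$ (Remark \ref{mono}).

\subsubsection{}
Let us compare this proof with the earlier ones. Those of \cite{T2} and \cite{HYZ} have two parts:
\begin{itemize}
\item[(1)] the inertia subgroups, and field structures attached to them, are recovered from the group;
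\item[(2)] the coordinates of the marked points are computed from these data.
\end{itemize}
The difficulty lies in (1). It rests on Tamagawa's formula for the limit of $p$-averages (\cite[Theorem 0.5]{T2}), whose proof requires a ramified version of M.~Raynaud's theory of theta divisors (\cite{R}). To treat homomorphisms, \cite[Section 3]{HYZ} then matches marked points along a cofinal system of coverings of genus at least $2$.

A second approach to (1), the closest to ours, is due to Yang. He proved in \cite{Y1} that the maximum of the generalized Hasse--Witt invariants of any pointed stable curve of type $(g,n)$ with $n>0$ is $g+n-2$. In \cite{Y2} he applied this formula to recover inertia subgroups from surjections. The inequality ``$\leq$'' in his formula is just the Riemann--Roch theorem; the proof that the bound is attained again uses theta divisors.

Our simplification comes from the following observation:
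\begin{quote}
To see that a covering of genus $0$ pulls back to a covering of genus $0$, one needs to know that the bound $g+n-2$ is attained only when $g=0$. There it is attained by an explicit character.
\end{quote}
A non-trivial tame cyclic covering of $\PP^1$ has genus $0$ exactly when it has two branch points. Hence a surjection of fundamental groups matches \emph{pairs} of marked points, and linear algebra in the character group turns this into a bijection of marked points. This suffices for (2), so the inertia subgroups are never needed. In particular, we neither use nor reprove the results of \cite{HYZ} on inertia subgroups in arbitrary genus.

\subsubsection{}
The remaining ideas are known, although we include their proofs. Lemmas \ref{bound} and \ref{coefficient} are classical computations (cf.\ \cite{B}), and the statement of Lemma \ref{maximum} is the simplest case of Yang's formula. Detecting the field structure by coverings with three branch points (Lemma \ref{power}) is Tamagawa's idea (\cite[Proposition 5.3]{T2}). So is part (2), namely the criterion for linear relations (Lemma \ref{linear}; see \cite[Lemma 3.3]{T1}) and its application to a covering $y^m=x$. It was adapted to surjections in \cite[Lemma 4.2 and Theorem 4.4]{HYZ}, and we follow that plan.

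\subsection{Structure of the paper}
Section \ref{sec-hw} contains three computations of generalized Hasse--Witt invariants. In Section \ref{sec-mp} we use them to attach a bijection of marked points to an open homomorphism. The main theorems are deduced in Section \ref{sec-main}.

\section{Generalized Hasse--Witt invariants}\label{sec-hw}

Throughout, we fix an embedding of $\Fb$ into each algebraically closed field of characteristic $p$ that occurs. Homomorphisms from profinite groups are continuous, and fields are discrete.

\subsection{Characters and their invariants}

\subsubsection{\bf Settings}
Let $(X,D)$ be a smooth pointed stable curve of type $(g,n)$, $n\geq1$, over an algebraically closed field $k$ of characteristic $p$. Let $K$ be its function field and $\Pi=\pit(X\setminus D)=\mathrm{Gal}(\widetilde K/K)$. For a prime $\ell\neq p$, the space $\Hom(\Pi,\F_\ell)$ has dimension $2g+n-1$. An open subgroup $H\subseteq\Pi$ is the tame fundamental group of a covering $(X_H,D_H)$, where $D_H$ is the inverse image of $D$. By the Riemann--Hurwitz formula, its type satisfies
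\begin{equation}\label{RH}
2g_H-2+n_H=[\Pi:H]\,(2g-2+n).
\end{equation}

\subsubsection{}
Put $T:=\Z_{(p)}/\Z$, the prime-to-$p$ part of $\mathbb{Q}/\Z$. For a finite set $S$, put
\[
A_S:=\Big\{(t_a)_{a\in S}\in T^S \ \Big|\ \sum_a t_a=0\Big\}.
\]
A \emph{character} of $\Pi$ is an element of $\Pi^\vee:=\Hom(\Pi,\Fb^\times)$. Let $\chi$ be a character, and let $N$ be prime to $p$ with $\chi^N=1$. By Kummer theory there is $z\in\widetilde K^\times$, unique up to $K^\times$, with $\alpha z=\chi(\alpha)z$ for all $\alpha\in\Pi$. We call $z$ a \emph{radical} of $\chi$. The coefficient at $a$ of the $\mathbb{Q}$-divisor $\dv(z):=\frac1N\dv(z^N)$ on $X$, taken modulo $\Z$, is the \emph{exponent} $\chi_a\in T$. The set $\Supp(\chi):=\{a\mid\chi_a\neq0\}\subseteq D$ is the branch locus of the cyclic covering defined by $\chi$.

The exponents have sum $0$. So if $\langle t\rangle\in[0,1)$ denotes the representative of $t\in T$, then
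\[
s(\chi):=\sum_{a\in D}\langle\chi_a\rangle
\]
is an integer, and $s(\chi)\leq n-1$. If $g=0$, every divisor of degree $0$ is principal, and the exponents give an isomorphism $\Pi^\vee\cong A_D$. In that case we identify these two groups.

\subsubsection{}
The \emph{generalized Hasse--Witt invariant} of $\chi$ is
\[
\gamma(\chi):=\dim_{\Fb}\{\lambda\in\Hom(\ker\chi,\Fb)\mid \lambda(\alpha^{-1}h\alpha)=\chi(\alpha)\lambda(h)\text{ for all }\alpha\in\Pi,\ h\in\ker\chi\}.
\]
Let $\phi$ be a surjection from another tame fundamental group onto $\Pi$. The bijection $\lambda\mapsto\lambda^p$ and the injection $\lambda\mapsto\lambda\circ\phi$ show that
\begin{equation}\label{formal}
\gamma(\chi^p)=\gamma(\chi),\qquad \gamma(\chi)\leq\gamma(\chi\circ\phi).
\end{equation}

To compute $\gamma(\chi)$, put $Y:=X_{\ker\chi}$ and $W:=H^1(Y,\OO_Y)$. Then $W$ is the direct sum of its eigenspaces $W_\theta$ under $\Pi$, where $\theta$ runs over the powers of $\chi$. The absolute Frobenius $F$ is $p$-linear and maps $W_\theta$ into $W_{\theta^p}$. A tame Galois covering of degree $p$ is \'etale, so Artin--Schreier theory (\cite[III, \S4]{M}) gives $\Pi$-equivariant isomorphisms
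\[
\Hom(\ker\chi,\F_p)\cong W^{F=1},\qquad W^{F=1}\otimes_{\F_p}k\cong\bigcap_{j\geq0}F^jW.
\]
Therefore, for any $r\geq1$ with $\chi^{p^r}=\chi$,
\begin{equation}\label{stable}
\gamma(\chi)=\dim_k\bigcap_{j\geq0}F^{rj}W_\chi.
\end{equation}
A function $hz$ with $h\in K^\times$ is regular above a point of $X$ exactly when $\dv(h)+\dv(z)\geq0$ at that point. So the $\chi$-eigensheaf of the direct image of $\OO_Y$ is the line bundle
\[
L_\chi:=z\cdot\OO_X(\lfloor\dv(z)\rfloor)
\]
of degree $-s(\chi)$, and $W_\chi=H^1(X,L_\chi)$.

\subsection{Three computations}

\subsubsection{}
The first computation is the only one that concerns curves of positive genus.

\begin{lemma}\label{bound}
If $\chi\neq1$, then $\gamma(\chi)\leq\dim W_\chi=g-1+s(\chi)\leq g+n-2$.
\end{lemma}

\begin{proof}
The group $\Pi$ acts trivially on $H^0(Y,\OO_Y)=k$, so $H^0(X,L_\chi)=0$. Apply the Riemann--Roch theorem and \eqref{stable}.
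\end{proof}

\subsubsection{}
In genus $0$ the bound is attained, wherever the marked points lie.

\begin{lemma}\label{maximum}
If $g=0$, there is a character $\chi\neq1$ with $\gamma(\chi)=n-2$.
\end{lemma}

\begin{proof}
Write $D=\{a_0,\dots,a_{n-1}\}$, and define $\chi$ by
\[
\chi_{a_i}=-p^i/N,\qquad N:=1+p+\dots+p^{n-1}.
\]
Since $p^n\equiv1\pmod N$, raising to the $p$th power permutes the exponents cyclically. Thus each $\theta=\chi^{p^j}$ has $s(\theta)=n-1$ and $s(\theta^{-p})=1$. By Lemma \ref{bound}, $\dim W_\theta=n-2$ and $W_{\theta^{-p}}=0$. In view of \eqref{stable}, it is enough to show that $F$ is injective on each of these spaces $W_\theta$.

The exact sequence
\[
0\to\OO_Y\xrightarrow{F}\OO_Y\xrightarrow{d}d\OO_Y\to0
\]
gives a $\Pi$-equivariant additive bijection $\delta:H^0(Y,d\OO_Y)\to\ker(F|_W)$ with $\delta(c^p\omega)=c\,\delta(\omega)$ for $c\in k$. If $\delta(\omega)\in W_\theta$, then $\omega$ therefore lies in the $\theta^p$-eigenspace of $H^0(Y,\Omega^1_Y)$. This eigenspace is Serre dual to $W_{\theta^{-p}}=0$, so $\omega=0$.
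\end{proof}

\subsubsection{}
When $W_\chi$ is a line, the invariant is decided by one coefficient of a polynomial.

\begin{lemma}\label{coefficient}
Let $X=\PP^1_k$ with coordinate $x$, let $\infty\in D$, and let $N=p^r-1$. Let $f=\prod_{a\in D\setminus\{\infty\}}(x-a)^{e_a}$, where $0\leq e_a<N$ and $N<\deg f\leq2N$. Let $\chi$ be the character with radical $z=f^{1/N}$. Then $\gamma(\chi)=0$ if and only if the coefficient of $x^N$ in $f$ is $0$.
\end{lemma}

\begin{proof}
Here $\lfloor\dv(z)\rfloor=-2[\infty]$. The standard affine covering of $\PP^1$ gives
\[
W_\chi=z\,k[x,x^{-1}]\big/\big(z\,k[x]+z\,x^{-2}k[x^{-1}]\big),
\]
a line spanned by $z/x$. We have $F^r(z/x)=(z/x)^{N+1}=(f/x^N)\cdot z/x$. In $W_\chi$ this equals $c\cdot z/x$, where $c$ is the coefficient of $x^N$ in $f$. Now use \eqref{stable}.
\end{proof}

\section{Reconstructions of marked points from characters}\label{sec-mp}

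In this section we express three geometric conditions in terms of $\gamma$, and then transport them along a surjection by means of \eqref{formal}.

\subsection{Group-theoretical criteria}
In this subsection, $(X,D)$ has type $(0,n)$, so that $n\geq3$.

\subsubsection{}
The first criterion is the key step of the paper.

\begin{lemma}\label{two}
Let $\chi\in\Pi^\vee$ have order $d>1$, and put $H:=\ker\chi$. Then $\#\Supp(\chi)=2$ if and only if $H$ has a character $\eta\neq1$ with $\gamma(\eta)\geq d(n-2)$.
\end{lemma}

\begin{proof}
We show that both conditions are equivalent to $g_H=0$.

If $\Supp(\chi)=\{0,\infty\}$ in some coordinate $x$, then $X_H$ is the rational curve $y^d=x$. Conversely, let $X_H\cong\PP^1$. An automorphism of $\PP^1$ of order $d$ prime to $p$ is conjugate to $y\mapsto\zeta y$. So $X_H\to X$ has the form $y\mapsto y^d$, and it has two branch points.

By \eqref{RH}, $d(n-2)=2g_H+n_H-2$. If $\eta$ exists, Lemma \ref{bound} applied to $(X_H,D_H)$ gives
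\[
2g_H+n_H-2\leq\gamma(\eta)\leq g_H+n_H-2,
\]
so $g_H=0$. If $g_H=0$, then $\eta$ exists by Lemma \ref{maximum} applied to $(X_H,D_H)$.
\end{proof}

\subsubsection{}
The second criterion recognizes the numbers $1,p,p^2,\dots$ among the exponents.

\begin{lemma}\label{power}
Let $a\in D$, let $N=p^r-1$, and let $v$ be an integer with $0<v<N$. Then $v$ is a power of $p$ if and only if $\gamma(\chi)=0$ for every character $\chi$ with $\chi^N=1$, $\#\Supp(\chi)\leq3$ and $\chi_a=v/N$.
\end{lemma}

\begin{proof}
Suppose that $v=p^i$, and let $\chi$ be such a character. By \eqref{formal} we may replace $\chi$ by $\chi^{p^{r-i}}$ and assume $v=1$. Then $s(\chi)\leq(1+2(N-1))/N<2$, so $\gamma(\chi)=0$ by Lemma \ref{bound}.

Otherwise $v=p^iw$ with $w>1$ prime to $p$. Choose a coordinate with $a=1$ and $0,\infty\in D$. The coefficient of $x^N$ in
\[
f=x^{N-p^i}(x-1)^v=x^{N-p^i}(x^{p^i}-1)^w
\]
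is $\pm w\neq0$. By Lemma \ref{coefficient}, the character with radical $f^{1/N}$ has $\gamma\neq0$.
\end{proof}

\subsubsection{}
The third criterion recognizes linear relations. Choose a coordinate with $0,\infty\in D$, and put $D^\circ:=D\setminus\{0,\infty\}$. Given $c=(c_a)\in\F_p^{D^\circ}$, lift each $c_a$ to $e_a\in\{2,\dots,p+1\}$. Take the least $r$ with $N:=p^r-1>\sum_{a\in D^\circ}e_a$, and put
\[
e_0:=N+1-\sum_{a\in D^\circ}e_a,\qquad e_\infty:=-1,\qquad \chi^{(c)}:=(e_a/N)_{a\in D}\in A_D.
\]
These exponents depend on $c$ but not on the positions of the points of $D^\circ$.

\begin{lemma}\label{linear}
We have $\gamma(\chi^{(c)})=0$ if and only if $\sum_{a\in D^\circ}c_aa=0$ in $k$.
\end{lemma}

\begin{proof}
The polynomial $f=\prod_{a\neq\infty}(x-a)^{e_a}$ satisfies the hypotheses of Lemma \ref{coefficient}. It is monic of degree $N+1$, so its coefficient of $x^N$ is $-\sum c_aa$.
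\end{proof}

\subsection{Reconstructions via open homomorphisms}

\subsubsection{}
We first pass from pairs of points to points. Call a subset with two elements an \emph{edge}. We write elements of $A_S$ as formal sums $\sum t_a[a]$.

\begin{lemma}\label{edges}
Let $D_1,D_2$ be sets of cardinality $n\geq3$. Let $\iota:A_{D_2}\to A_{D_1}$ be an injective homomorphism such that the support of $\iota(t)$ is an edge whenever the support of $t$ is an edge. Then there are a bijection $\sigma:D_1\to D_2$ and $u\in\mathrm{Aut}(T)$ with $\iota(t)_a=u(t_{\sigma(a)})$ for all $t\in A_{D_2}$ and $a\in D_1$.
\end{lemma}

\begin{proof}
Let $e\subseteq D_2$ be an edge, and regard $A_e\cong T$ as a subgroup of $A_{D_2}$. Any two non-zero elements of $\iota(A_e)$ are multiples of a third one, so they have the same support, an edge $e'$. An injective endomorphism of $T$ is bijective, because it preserves each finite group $\frac1N\Z/\Z$. Hence $\iota(A_e)=A_{e'}$.

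Fix $b_0\in D_2$, and consider the $n-1$ edges $e$ containing $b_0$. The sum of their groups $A_e$ is direct and equals $A_{D_2}$. So the corresponding edges $e'$ are distinct, and no three of them form a triangle. Any two of them meet: otherwise, for some distinct $b,b'\neq b_0$ and any $t\in T\setminus\{0\}$, the element
\begin{equation}\label{difference}
\iota(t[b]-t[b'])=\iota(t[b]-t[b_0])-\iota(t[b']-t[b_0])
\end{equation}
would have four points in its support. Edges which meet pairwise and contain no triangle have a common point. So the $e'$ are the $n-1$ edges through some $a_0\in D_1$.

We obtain a bijection $\sigma$ with $\sigma(a_0)=b_0$, and automorphisms $u_a$ of $T$ for $a\neq a_0$, such that
\[
\iota(t[\sigma(a)]-t[b_0])=u_a(t)[a]-u_a(t)[a_0].
\]
Since \eqref{difference} has only two points in its support, its coefficient at $a_0$ vanishes. Thus all the $u_a$ are equal, and the lemma follows.
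\end{proof}

\subsubsection{\bf Settings}\label{settings}
For $i\in\{1,2\}$, let $(X_i,D_i)$ be a smooth pointed stable curve of type $(0,n)$ over an algebraically closed field $k_i$ of characteristic $p$, with tame fundamental group $\Pi_i$. Let $\phi:\Pi_1\to\Pi_2$ be an open homomorphism.

\begin{proposition}\label{bijection}
The homomorphism $\phi$ is surjective, and there is a bijection $\sigma:D_1\to D_2$ with the following properties.
\begin{enumerate}
\item For each $\chi\in\Pi_2^\vee$ there is $j\geq0$ such that $(\chi\circ\phi)_a=p^j\chi_{\sigma(a)}$ for all $a\in D_1$. In particular, $\sigma(\Supp(\chi\circ\phi))=\Supp(\chi)$.
\item Choose any coordinates on $X_1$ and $X_2$ such that $0,\infty\in D_1$, $\sigma(0)=0$ and $\sigma(\infty)=\infty$. If $\sum_{a\in D_1^\circ}c_aa=0$ with $c_a\in\F_p$, then $\sum_{a\in D_1^\circ}c_a\sigma(a)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
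Let $\ell\neq p$ be a prime. By \eqref{RH}, the space $\Hom(\phi(\Pi_1),\F_\ell)$ has dimension $[\Pi_2:\phi(\Pi_1)](n-2)+1$. It embeds into $\Hom(\Pi_1,\F_\ell)$, which has dimension $n-1$. So $\phi$ is surjective. In particular, $\chi\mapsto\chi\circ\phi$ is an injection $A_{D_2}\to A_{D_1}$.

(1) Let $\chi\in\Pi_2^\vee$ have order $d$ and two points in its support. By Lemma \ref{two}, $\ker\chi$ has a character $\eta\neq1$ with $\gamma(\eta)\geq d(n-2)$. By \eqref{formal}, its pull-back along the surjection $\ker(\chi\circ\phi)\to\ker\chi$ has the same properties. So $\#\Supp(\chi\circ\phi)=2$, again by Lemma \ref{two}. Lemma \ref{edges} now gives $\sigma$ and $u$ with
\[
(\chi\circ\phi)_a=u(\chi_{\sigma(a)})\qquad\text{for all }\chi\in\Pi_2^\vee,\ a\in D_1.
\]

Every character is killed by some $N=p^r-1>1$, so it remains to show that $u$ acts on $\frac1N\Z/\Z$ as a power of $p$. Define $0<v<N$ by $u(v/N)=1/N$, and fix $a\in D_1$. Suppose that $\theta\in\Pi_2^\vee$ satisfies $\theta^N=1$, $\#\Supp(\theta)\leq3$ and $\theta_{\sigma(a)}=v/N$. Then $(\theta\circ\phi)_a=1/N$, and Lemma \ref{power} on $X_1$ gives $\gamma(\theta)\leq\gamma(\theta\circ\phi)=0$. By Lemma \ref{power} on $X_2$, we have $v=p^i$ for some $i<r$. So $u$ acts as $p^{r-i}$.

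(2) Use $\sigma$ to regard $c$ also as a family indexed by $D_2^\circ$, and let $\chi_i^{(c)}\in\Pi_i^\vee$ be the characters of Lemma \ref{linear}. By (1), $\chi_2^{(c)}\circ\phi=(\chi_1^{(c)})^{p^j}$ for some $j$. Hence $\gamma(\chi_2^{(c)})\leq\gamma(\chi_1^{(c)})$ by \eqref{formal}. Apply Lemma \ref{linear} on both curves.
\end{proof}

\section{Main theorems}\label{sec-main}

\subsection{The first main theorem}
We show that $\sigma$ acts as a power of Frobenius on the marked points that are algebraic over $\F_p$. The idea is that, on a suitable covering $y^m=x$, these points become $\F_p$-linear combinations of the points above $1$.

\subsubsection{}
Let $\phi$ be as in \ref{settings}, and let $\sigma$ be given by Proposition \ref{bijection}. Choose any coordinate $x_1$ on $X_1$ with $0,1,\infty\in D_1$. Let $x_2$ be the coordinate on $X_2$ for which $\sigma(0)=0$, $\sigma(1)=1$ and $\sigma(\infty)=\infty$.

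\begin{theorem}\label{first}
There is $j\geq0$ such that $\sigma(a)=a^{p^j}$ for all $a\in D_1\cap\Fb$.
\end{theorem}

\begin{proof}
Choose $r\geq1$ with $D_1\cap\Fb\subseteq\F_{p^r}$, and put $m:=p^r+1$. Let $\kappa_i:\Pi_i\twoheadrightarrow\mu_m$ be the character with radical $y_i=x_i^{1/m}$. Its kernel $H_i$ is the tame fundamental group of the projective line with coordinate $y_i$, marked at
\[
E_i:=\{b\in\PP^1(k_i)\mid b^m\in D_i\}.
\]
By Proposition \ref{bijection} (1), $\kappa_2\circ\phi=\kappa_1^{p^j}$ for some $j$. So $\phi$ restricts to a surjection $\psi:H_1\to H_2$. Both sets $E_i$ have $m(n-2)+2$ elements, and Proposition \ref{bijection} applied to $\psi$ gives a bijection $\tau:E_1\to E_2$.

\medskip
{\bf Step 1}: We show that $\tau(b)^m=\sigma(b^m)$ for $b\in E_1$.

Let $e\subseteq D_1$ be an edge. Choose $\chi\in\Pi_2^\vee$ with support $\sigma(e)$ and order prime to $m$. Then $\chi\circ\phi$ has support $e$ and the same order. Restriction to $H_i$ multiplies exponents by the ramification indices, which are $1$ or $m$. So the supports of $(\chi\circ\phi)|_{H_1}$ and $\chi|_{H_2}$ are the inverse images of $e$ and $\sigma(e)$, and $\tau$ maps the first onto the second. The claim follows, because every point is the intersection of two edges.

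\medskip
{\bf Step 2}: We show that $\tau(\zeta b)=\zeta^{p^j}\tau(b)$ for $\zeta\in\mu_m$ and $b\in E_1$.

For $\alpha\in\Pi_i$ and $\eta\in H_i^\vee$, put $\eta^\alpha(h):=\eta(\alpha h\alpha^{-1})$. Let $z$ be a radical of $\eta$, with $z^N=f(y_i)$. Then $\alpha^{-1}z$ is a radical of $\eta^\alpha$, and its $N$th power is $f(\kappa_i(\alpha)^{-1}y_i)$. Hence
\[
\Supp(\eta^\alpha)=\kappa_i(\alpha)\Supp(\eta).
\]
Let $e\subseteq E_1$ be an edge. Choose $\eta\in H_2^\vee$ with support $\tau(e)$, and $\alpha\in\Pi_1$ with $\kappa_1(\alpha)=\zeta$. Taking supports in the identity $(\eta\circ\psi)^\alpha=\eta^{\phi(\alpha)}\circ\psi$ gives $\tau(\zeta e)=\zeta^{p^j}\tau(e)$. As before, the claim follows by intersecting two edges.

\medskip
{\bf Step 3}: We compute $\sigma(a)$.

By Step 1, $\tau$ fixes $0$ and $\infty$, and $\tau(1)\in\mu_m$. Replacing $y_2$ by $y_2/\tau(1)$ does not affect Steps 1 and 2, so we may assume $\tau(1)=1$. Then $\tau(\zeta)=\zeta^{p^j}$ for all $\zeta\in\mu_m\subseteq E_1$.

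Let $a\in D_1\cap\Fb$ be non-zero, and choose $b\in E_1$ with $b^m=a$. Then $b^{p^{2r}-1}=a^{p^r-1}=1$, so $b\in\F_{p^{2r}}$. The $\F_p$-span of $\mu_m$ is a subfield of $\F_{p^{2r}}$ with more than $p^r$ elements, so it equals $\F_{p^{2r}}$. Thus $b=\sum_{\zeta\in\mu_m}c_\zeta\zeta$ with $c_\zeta\in\F_p$. Proposition \ref{bijection} (2), applied to $\psi$, gives
\[
\tau(b)=\sum_{\zeta}c_\zeta\tau(\zeta)=\sum_\zeta c_\zeta\zeta^{p^j}=b^{p^j}.
\]
By Step 1, $\sigma(a)=\tau(b)^m=a^{p^j}$.
\end{proof}

\subsubsection{}\label{moduli}
Let $M^{\rm ord}\subseteq\mathbb{A}^{n-3}_{\F_p}$ be the open subscheme of tuples $(a_4,\dots,a_n)$ whose entries are distinct and different from $0$ and $1$. Marking $\PP^1$ at $\{0,1,\infty,a_4,\dots,a_n\}$ defines a finite surjection $M^{\rm ord}\to M_{0,n,\F_p}$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and apply Theorem \ref{first} to $X_i\setminus D_i=U_{q_i}$. Since $q_1$ is closed, $D_1=\{0,1,\infty,a_4,\dots,a_n\}$ with all $a_i\in\Fb$. Hence $D_2=\{0,1,\infty,a_4^{p^j},\dots,a_n^{p^j}\}$. The tuples $(a_i)$ and $(a_i^{p^j})$ are conjugate over $\F_p$, so they define the same point of $M^{\rm ord}$. This proves (b).

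Clearly (b) implies (c). Also (c) implies (a), since an isomorphism of schemes induces an isomorphism of tame fundamental groups. As $q_1$ is closed, (b) is the condition $V_{q_1}\supseteq V_{q_2}$ of the conjecture.

Finally, by (b) and Proposition \ref{bijection}, a homomorphism as in (a) is a surjective endomorphism of $\pit(q_1)$. This group is topologically finitely generated (\cite[XIII, 2.12]{SGA1}), and a surjective endomorphism of such a profinite group is an isomorphism (\cite[Proposition 16.10.6]{FJ}).
\end{proof}

\subsubsection{}
We add two complements, corresponding to \cite[Remark 4.5 and Theorem 4.4 (1)]{HYZ}.

\begin{remark}\label{sol}
The kernel $R$ of the map from $\Pi$ to its maximal pro-solvable quotient has no non-trivial finite solvable quotient. So for every open subgroup $H\supseteq R$, the group $H/R$ is the maximal pro-solvable quotient of $H$. It has the same characters and the same invariants $\gamma$ as $H$. Therefore Theorems \ref{main} and \ref{first} hold, with the same proofs, for the maximal pro-solvable quotients.
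\end{remark}

\begin{remark}\label{mono}
One can also decide from the group $\Pi$ whether a curve of type $(0,n)$ is defined over $\Fb$. The abelianization of $\Pi$ determines $p$ and $n$. Choose an isomorphism $A_{\{1,\dots,n\}}\cong\Pi^\vee$ under which the statements of Lemmas \ref{two} and \ref{power} hold; this condition involves only the group $\Pi$. By Lemmas \ref{edges} and \ref{power}, any such isomorphism is the one given by the exponents, up to numbering $D$ and replacing each character by a $p^j$th power. So $\Pi$ determines the set $D$ and the supports of all characters. Once two points are named $0$ and $\infty$, it also determines the $\F_p$-linear relations among the others, by Lemma \ref{linear}.

Scale the coordinate so that $1\in D$. For $m>1$ prime to $p$, apply the same construction to the kernel of a character of order $m$ with support $\{0,\infty\}$. We obtain the set $E=\{b\mid b^m\in D\}$, the map $E\to D$ (by restricting characters as in Step 1), and hence the dimension $\delta_m$ of the $\F_p$-span of $E^\circ$. This span contains $\F_p(\mu_m)$. So if $\delta_m=[\F_p(\mu_m):\F_p]$ for some $m$, then $D\subseteq\PP^1(\Fb)$. The converse was shown in Step 3.
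\end{remark}

\subsection{The second main theorem}
Theorem \ref{first} allows some marked points of $X_1$ to be transcendental. It therefore also covers the non-closed points treated in \cite[Theorem 4.6 (4)]{HYZ}, which are the generic points of the loci where some of the coordinates are held constant.

\begin{theorem}\label{second}
Suppose that $q_1\in M_{0,n,\F_p}$ is represented by a tuple $(a_4,\dots,a_n)$ whose entries outside $\Fb$ are algebraically independent over $\Fb$. Then the Weak Hom-version Conjecture is true for $q_1$ and every $q_2\in M_{0,n,\F_p}$.
\end{theorem}

\begin{proof}
If $q_2\in V_{q_1}$, Grothendieck's specialization theorem (\cite[XIII, \S2]{SGA1}) gives a surjection $\pit(q_1)\to\pit(q_2)$.

Conversely, suppose that an open homomorphism exists, and take $\sigma$ and $j$ as in Theorem \ref{first}. By that theorem and the algebraic independence, the automorphism $c\mapsto c^{p^j}$ of $\Fb$ extends to a ring homomorphism
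\[
\Fb[a_4,\dots,a_n]\to k_2,\qquad a_i\mapsto\sigma(a_i).
\]
So every polynomial over $\F_p$ that vanishes at $(a_i)$ vanishes at $(\sigma(a_i))$. Thus the point of $M^{\rm ord}$ defined by $(\sigma(a_i))$ lies in the closure of the point defined by $(a_i)$. Passing to $M_{0,n,\F_p}$ gives $q_2\in V_{q_1}$.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[B]{B} I. I. Bouw, The $p$-rank of ramified covers of curves, \emph{Compositio Math.} {\bf 126} (2001), 295--322.

\bibitem[FJ]{FJ} M. D. Fried, M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[HYZ]{HYZ} Z. Hu, Y. Yang, R. Zong, Topological structures of moduli spaces of curves and anabelian geometry in positive characteristic, arXiv:2301.04864. Published as: Topology of moduli spaces of curves and anabelian geometry in positive characteristic, \emph{Forum Math. Sigma} {\bf 12} (2024), Paper No. e33.

\bibitem[M]{M} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

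\bibitem[R]{R} M. Raynaud, Sections des fibr\'es vectoriels sur une courbe, \emph{Bull. Soc. Math. France} {\bf 110} (1982), 103--125.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[T1]{T1} A. Tamagawa, On the fundamental groups of curves over algebraically closed fields of characteristic $>0$, \emph{Internat. Math. Res. Notices} (1999), no. 16, 853--873.

\bibitem[T2]{T2} A. Tamagawa, On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$, in \emph{Galois groups and fundamental groups}, MSRI Publ. {\bf 41}, Cambridge University Press, 2003, 47--105.

\bibitem[Y1]{Y1} Y. Yang, Maximum generalized Hasse-Witt invariants and their applications to anabelian geometry, \emph{Selecta Math. (N.S.)} {\bf 28} (2022); arXiv:2103.01073.

\bibitem[Y2]{Y2} Y. Yang, Moduli spaces of fundamental groups of curves in positive characteristic I, arXiv:2010.01806.

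\end{thebibliography}

\end{document}
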